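# When are tensors harder than matrix pairs? An exponential separation and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitskii and Sergeichuk proved that the classification of 3-tensors is not contained in the classification of matrix pairs up to similarity. Their proof applies only to maps that respect direct sums. We remove this restriction. Every polynomial map embedding equivalence of $n\times n\times n$ tensors into similarity of matrix pairs has size or degree $2^{\Omega(n)}$, and the same holds for adaptive reductions. Over an algebraically closed field, an affine embedding of size $2^{O(n^2)}$ exists. If the characteristic is also zero, then $n\times n\times q(n)$ tensors, with $q(n)\le n$, embed with polynomial size and degree if and only if $q(n)$ is bounded.

## 1. Introduction

Let $k$ be a field. Let $T(n,q)$ be the space of $n\times n\times q$ tensors, viewed as $q$-tuples of $n\times n$ matrices. The group $GL_n\times GL_n\times GL_q$ acts on it. We write $x\sim y$ when $x,y$ lie in one orbit, and $A\approx B$ when two matrix tuples are simultaneously similar.

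### Previous results

Belitskii and Sergeichuk [BS] proved that similarity of matrix pairs contains the classification of representations of every quiver and poset. They also proved that it is contained in, but does not contain, the classification of 3-tensors.

Containment in [BS] means substitution into fixed matrices of noncommutative polynomials. Such a map has linear size and bounded degree, and it respects direct sums. The non-containment proof rests on the last property and uses tensors with two slices.

Later reductions are defined size by size and need not respect direct sums. Futorny, Grochow and Sergeichuk [FGS] used affine maps of this kind to embed all systems of tensors of order at most three into 3-tensors. Grochow and Qiao [GQ] reduced tensors of every fixed order to 3-tensors. To my knowledge, [BS] has remained the best separation of tensors from matrix pairs. It does not exclude an affine reduction of polynomial size.

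Two other results are related. Derksen and Makam [DM] proved exponential lower bounds for the degrees of generators of special linear invariants of tensors. Polynomial invariants do not classify matrix pairs, so those bounds do not by themselves give a separation. Bongartz and Friedland [BF] reduced simultaneous similarity, by a polynomial map of exponential size, to equality of row spaces.

### New results

Let a group act on a vector space $V$. An **embedding of size $N$ and degree $d$** is a polynomial map $f:V\to(k^{N\times N})^2$ of degree at most $d$ such that
$$x\sim y\iff f(x)\approx f(y).$$
It is **affine** if $d=1$. No equivariance, uniformity or efficient computability is assumed. Let $N(n,q)$ be the least size of an affine embedding of $T(n,q)$.

More generally, a **similarity tree with parameters $(N,d)$** is a finite decision tree that decides whether $x\sim y$. Each node asks whether $A(x,y)\approx B(x,y)$. Here $A,B$ are tuples of square matrices of size at most $N$, whose entries are polynomials of degree at most $d$. The number of nodes and the lengths of the tuples are unrestricted.

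**Theorem 1 (exponential separation).** *Let $k$ be infinite. Let $b\ge1$, $r\ge2$, $n\ge rb+2$ and $q\ge b+2$.*

*(a) Every embedding of $T(n,q)$ satisfies $dN^2\ge r^b$.*

*(b) Every similarity tree for $T(n,q)$ satisfies $dN^3\ge r^b$.*

*In particular, for $q=n\ge5$ the right-hand sides can be taken to be $3^{\lfloor (n-2)/3\rfloor}$.*

**Theorem 2 (exponential size suffices).** *Let $k$ be algebraically closed, and let $G$ be a product of general linear groups with $\dim G=m$. Let $V$ be a $v$-dimensional representation whose matrix coefficients are polynomials of degree at most $\delta$, where $\delta\ge1$. Then $V$ has an affine embedding of size $\big(v(\delta+1)^m\big)^{O(1)}$.*

Thus, over an algebraically closed field and for $n\ge5$,
$$3^{(n-4)/6}\le N(n,n)\le 2^{O(n^2)}.$$

**Theorem 3 (boundedly many slices).** *Let $k$ be algebraically closed of characteristic zero. Then $N(n,q)\le(2n)^{c(q)}$, where $c(q)=2^{O(q^2)}$.*

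**Corollary 4 (sharp threshold).** *Let $k$ be algebraically closed of characteristic zero, and let $1\le q(n)\le n$. The following are equivalent.*

1. *The function $q(n)$ is bounded.*
2. *The spaces $T(n,q(n))$ have affine embeddings of polynomial size.*
3. *They have embeddings of polynomial size and degree.*
4. *They have similarity trees with polynomially bounded parameters.*

*Proof.* Theorem 3 gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ is immediate. If $q(n)$ is unbounded, then for every $b$ Theorem 1 gives $dN^3\ge\lfloor(n-2)/b\rfloor^b$ for infinitely many $n$. This contradicts 4. ∎

The two-slice problem used for the separation in [BS] therefore embeds into matrix pairs with polynomial size once direct sums need not be respected. For fixed $q\ge3$ there is also an affine reduction of linear size in the other direction [BS, §4.2], so the two problems are polynomially equivalent. A superpolynomial gap appears exactly when the number of slices is unbounded.

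The gaps between the exponents in our upper and lower bounds remain open, as does Theorem 3 in positive characteristic. Theorem 1 bounds size and degree, not running time.

### Two standard facts

**Padding.** Adding zero slices in any direction preserves and reflects equivalence of tensors [BS, §4.2].

**Quivers to pairs** ([GP]; see also [BS, FGS]). Consider a quiver whose vertices and arrows number $a$ in total. Its representations with a fixed dimension vector of total dimension $D$ have an affine embedding of size $(a+1)D$.

To see this, regard the arrows and vertex projections as operators $M_1,\dots,M_a$ on $k^D$. Take the two block matrices with first superdiagonals $(I,\dots,I)$ and $(M_1,\dots,M_a)$ and zeros elsewhere. A matrix commuting with the first is block upper triangular with a constant diagonal block $S$. If it intertwines the second matrices, then $SM_i=M_i'S$ for all $i$. The converse is clear.

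## 2. Proof of Theorem 1

We use minors of the intertwining equations, as in [BF], together with a torus orbit of high degree. Tori are also the source of the exponential degrees in [DM].

**Lemma 5.** *Let $k$ be infinite. Let $A(z),B(z)$ be tuples of $N\times N$ matrices whose entries are polynomials of degree at most $d$ in variables $z$. One of the following holds.*

*(i) There is a nonzero polynomial $p$ of degree at most $dN^2$ such that $A(z)\not\approx B(z)$ whenever $p(z)\ne0$.*

*(ii) There is a nonzero polynomial $p$ of degree at most $dN^3$ such that $A(z)\approx B(z)$ whenever $p(z)\ne0$.*

*Proof.* The linear system $SA_i(z)=B_i(z)S$ has $N^2$ unknowns. Let $\rho\le N^2$ be its rank over $k(z)$. Let $\mu$ be a nonzero $\rho\times\rho$ minor, with $\mu=1$ if $\rho=0$.

Cramer's rule gives polynomial solutions $S_j(z)$ of degree at most $d\rho$. They form a basis of the solution space at every point where $\mu\ne0$. Put
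$$D(z,c)=\det\sum_jc_jS_j(z).$$
If $D=0$, then (i) holds with $p=\mu$. Otherwise choose constants $c_j\in k$ with $D(z,c)\ne0$ in $k[z]$. This polynomial satisfies (ii). ∎

Put $K=r^b$. By padding, we may assume $n=rb+2$ and $q=b+2$. Write a tensor as a matrix of linear forms in $X_0,\dots,X_{b+1}$.

For $1\le i\le b$, let $D_i$ be the $r\times r$ matrix with $X_i$ on the diagonal, $-X_0$ on the superdiagonal, $-X_{i+1}$ in position $(r,1)$, and zeros elsewhere. Then
$$\det D_i=X_i^r-X_0^{r-1}X_{i+1}.$$
Define an affine plane of tensors by
$$x(s,t)=[X_1-sX_0]\oplus D_1\oplus\dots\oplus D_b\oplus[X_{b+1}-tX_0].$$

**Lemma 6.** *For $s\ne0$, we have $x(s,t)\sim x(1,1)$ if and only if $t=s^K$.*

*Proof.* Suppose $t=s^K$. Substitute $X_i\mapsto c_iX_i$ for $1\le i\le b+1$, where $c_i=s^{r^{i-1}}$. In the block $D_i$, multiply row $j$ by $c_i^{-j}$ and column $j$ by $c_i^{j-1}$. Since $c_{i+1}=c_i^r$, this restores $D_i$. Rescaling the two $1\times1$ blocks gives $x(1,1)$.

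For the converse, consider the property that the irreducible factors of the determinant have a common zero in $k^q\setminus\{0\}$. It is invariant under equivalence.

Each $\det D_i$ is irreducible, being linear in $X_{i+1}$ with coprime coefficients. So the irreducible factors of $\det x(s,t)$ are the determinants of its blocks. A common zero with $X_0=0$ has all coordinates zero. A common zero with $X_0=1$ satisfies $X_1=s$, $X_{i+1}=X_i^r$ and $X_{b+1}=t$. Thus the property holds exactly when $t=s^K$. In particular it holds for $x(1,1)$. ∎

If $p(s,t)\ne0$ has degree less than $K$, then
$$p(s,s^K)\ne0\quad\text{in }k[s],\tag{1}$$
because distinct monomials of $p$ give distinct powers of $s$.

*Proof of Theorem 1.* (a) Apply Lemma 5 to $A=f(x(s,t))$ and $B=f(x(1,1))$. Lemma 6 excludes case (ii). The polynomial in case (i) vanishes at $(s,s^K)$ for all $s\ne0$. By (1), its degree is at least $K$.

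(b) Restrict the tree to inputs $(x(s,t),x(1,1))$. At each node, Lemma 5 gives a nonzero polynomial of degree at most $dN^3$ outside whose zero set the answer is constant. Let $P$ be the product of these polynomials.

Suppose $dN^3<K$. Applying (1) to each factor gives $P(s,s^K)\ne0$. Hence the set $\{sP\ne0\}$ contains a point on the curve $t=s^K$ and a point off it. These two inputs reach the same leaf, contradicting Lemma 6. ∎

**Remark.** For each $p\in\{0,1,2,3\}$, [BS, §4.2] gives a linear map from $T(n,q)$ to tensors of type $(p,3-p)$ in dimension $2n+q$ that preserves and reflects equivalence. Both bounds of Theorem 1 therefore hold for such tensors in dimension $7b+6$, with right-hand side $3^b$.

## 3. Proof of Theorem 3

In this section $k$ is algebraically closed of characteristic zero. We first express similarity as solvability of a linear system. We then study this system over the coordinate ring of $SL_q$, and finally encode a truncation of it in a quiver representation.

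### 3.1. A linear criterion for similarity

The next proof uses the standard trace argument behind the Hattori–Stallings rank.

**Lemma 7.** *Two tuples $X=(X_i)$ and $Y=(Y_i)$ in $M_N(k)$ are similar if and only if there is a linear map $\theta:M_N(k)\to M_N(k)$ such that, for all $Z$ and $i$,*
$$\theta(I)=I,\quad \operatorname{tr}\theta(Z)=\operatorname{tr}Z,\quad \theta(X_iZ)=Y_i\theta(Z),\quad\theta(ZX_i)=\theta(Z)Y_i.$$

*Proof.* If the tuples are similar, take $\theta$ to be conjugation.

Conversely, write $\theta(Z)=\sum_ja_jZb_j$ with the $a_j$ linearly independent and the $b_j$ linearly independent. The last two conditions give $a_jX_i=Y_ia_j$ and $X_ib_j=b_jY_i$. The first two give $\sum a_jb_j=I=\sum b_ja_j$.

Regard $X,Y$ as modules over a free algebra. Let $\Lambda=\operatorname{End}(X\oplus Y)$, with projections $e_X,e_Y$. Then $a_j,b_j\in\Lambda$ and
$$e_X-e_Y=\sum_j[b_j,a_j].$$
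Taking traces in characteristic zero gives $\dim e_XS=\dim e_YS$ for every simple $\Lambda$-module $S$. The projective modules $\Lambda e_X$ and $\Lambda e_Y$ therefore have isomorphic tops, so they are isomorphic. Hence $e_X=ba$ and $e_Y=ab$ for some $a\in e_Y\Lambda e_X$ and $b\in e_X\Lambda e_Y$. The map $a$ is an isomorphism $X\to Y$. ∎

Let $H=SL_q$ act on $x=(A_1,\dots,A_q)$ by $hx=(\sum_jh_{ij}A_j)_i$. Let $\hat x$ be the tuple of the $q+1$ matrices
$$\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&A_i\\0&0\end{pmatrix}\quad(1\le i\le q).$$
Scalars in $GL_q$ can be absorbed into $GL_n$. Therefore
$$x\sim y\iff\widehat{hx}\approx\hat y\ \text{ for some }h\in H.\tag{2}$$

On $W=kw_0\oplus M_{2n}(k)$, define $\nu=2q+5$ operators $T_j(x)$:

- the projection onto $kw_0$;
- the map $w_0\mapsto I$, extended by zero on matrices;
- the map $Z\mapsto(\operatorname{tr}Z)w_0$, extended by zero on $w_0$;
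- left and right multiplication by each member of $\hat x$, extended by zero on $w_0$.

They are affine in $x$. Moreover,
$$T_j(hx)=\sum_l\gamma_{jl}(h)T_l(x),\tag{3}$$
where the $\gamma_{jl}$ have degree at most one and do not depend on $x$.

Use the basis of $W$ consisting of $w_0$, with index $0$, and the matrix units. By Lemma 7, $\hat x\approx\hat y$ holds exactly when there is $\theta\in\operatorname{End}W$ with
$$\theta T_j(x)=T_j(y)\theta\ \text{ for all }j,\qquad\theta_{00}\ne0.\tag{4}$$
In that case $\theta$ can be chosen invertible with $\theta w_0=w_0$.

### 3.2. A bounded tensor power detects equivalence

Let $R=k[H]$, and let $h$ denote the matrix of coordinate functions on $H$. Define $C(x,y)$ to be the $R$-module generated by the entries $\theta_{ab}$ of a formal operator $\theta$ on $W$, subject to the relations
$$\theta T_j(hx)=T_j(y)\theta\qquad(1\le j\le\nu).$$
Put $\lambda=\theta_{00}\in C(x,y)$.

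The dual of the fibre of $C(x,y)$ at $h_0\in H(k)$ is the solution space of these equations at $h_0$. By (4),
$$\lambda\text{ is nonzero in the fibre at }h_0\iff\widehat{h_0x}\approx\hat y.\tag{5}$$

An element of a module can vanish in every fibre without being zero. As in the tensor nilpotence theorem of Hopkins and Neeman [Ne], we remedy this by taking tensor powers. The group structure will bound the required power independently of $n$.

**Proposition 8.** *Let $r=q^2$. If $\lambda^{\otimes r}$ is nonzero both in $C(x,y)^{\otimes_Rr}$ and in $C(y,x)^{\otimes_Rr}$, then $x\sim y$.*

*Proof.* Let $J_i(x,y)\subseteq R$ be the annihilator of $\lambda^{\otimes i}$, and let $Z_i(x,y)\subseteq H$ be the closed subscheme it defines. We have $H=Z_0\supseteq Z_1\supseteq\cdots$. By hypothesis, $Z_i(x,y)$ and $Z_i(y,x)$ are nonempty for $i\le r$.

*Step 1. For any tensors $x,y,z$, multiplication in $H$ maps the scheme $Z_i(y,z)\times Z_i(x,y)$ into $Z_i(x,z)$.*

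Work in the $R\otimes_kR$-module $C(y,z)\otimes_kC(x,y)$. Use $h',\theta'$ for the first factor and $h,\theta$ for the second. By (3),
$$\theta'\theta\,T_j(h'hx)=\theta'\,T_j(h'y)\,\theta=T_j(z)\,\theta'\theta.$$
Thus $\theta\mapsto\theta'\theta$ defines a map
$$C(x,z)\to C(y,z)\otimes_kC(x,y),$$
semilinear over the comultiplication $\Delta:R\to R\otimes_kR$. The relation for the projection gives $\theta_{c0}=0$ for $c\ne0$. So this map sends $\lambda$ to $\lambda\otimes\lambda$.

Its $i$-th tensor power sends $\lambda^{\otimes i}$ to
$$\lambda^{\otimes i}\otimes\lambda^{\otimes i}\in C(y,z)^{\otimes_Ri}\otimes_kC(x,y)^{\otimes_Ri}.$$
Tensoring over $k$ is exact, so this element generates a submodule isomorphic to $R/J_i(y,z)\otimes_kR/J_i(x,y)$. Hence
$$\Delta J_i(x,z)\subseteq J_i(y,z)\otimes R+R\otimes J_i(x,y),$$
which is the claim.

*Step 2. The scheme $Z_i(x,y)$ is reduced for $i\le r$.*

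By (5) and Step 1, $\Gamma=Z_i(x,x)$ is a closed submonoid scheme of $H$. We check that it is a subgroup scheme.

Let $S$ be a finitely generated $k$-algebra and let $a\in\Gamma(S)$. Translation by $a$ induces an automorphism $\phi$ of $R\otimes S$ with $\phi(J)\subseteq J$, where $J$ is the ideal of $\Gamma_S$. The chain $J\subseteq\phi^{-1}(J)\subseteq\cdots$ stabilizes, so $\phi(J)=J$. Thus $a\Gamma_S=\Gamma_S$, and $a^{-1}\in\Gamma(S)$.

Cartier's theorem says that affine group schemes over a field of characteristic zero are reduced [W, §11.4]. So $\Gamma$ is reduced.

Now choose $k$-points $a\in Z_i(x,y)$ and $b\in Z_i(y,x)$. Step 1 gives $ba\in\Gamma$ and
$$a\Gamma\subseteq Z_i(x,y)\subseteq b^{-1}\Gamma=a\Gamma.$$
Hence $Z_i(x,y)=a\Gamma$ is reduced.

*Step 3. If $x\not\sim y$, the dimension of $Z_i(x,y)$ drops at each step.*

Write $C=C(x,y)$ and $J_i=J_i(x,y)$. By (2) and (5), $\lambda$ vanishes in every closed fibre of $C$.

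It follows that $\lambda\in\mathfrak pC_{\mathfrak p}$ for every prime $\mathfrak p$ of $R$. Indeed, $C/\mathfrak pC$ is free over a dense open subset of $\operatorname{Spec}R/\mathfrak p$. On that subset, a section vanishing at all closed points is zero.

Let $i<r$, and let $\mathfrak p$ be a minimal prime over $J_i$. Step 2 gives $J_iR_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$, so $\lambda\in J_iC_{\mathfrak p}$. Therefore $\lambda^{\otimes i}\otimes\lambda$ vanishes after localization at $\mathfrak p$. Thus $Z_{i+1}(x,y)$ contains no irreducible component of $Z_i(x,y)$.

Since $\dim H=r-1$, this forces $Z_r(x,y)=\varnothing$, a contradiction. ∎

### 3.3. The embedding

We use Hermann's bound in the following form [A, §3]. Consider a linear system over $k[z_1,\dots,z_m]$ with at most $a$ equations and at most $a$ unknowns. Suppose its coefficients and right-hand sides have degree at most $d$, where $d\ge1$. If it has a polynomial solution, it has one of degree at most $(2ad)^{2^m}$.

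Put $U=W^{\otimes r}$, with its product basis $(u_a)$ and $u_0=w_0^{\otimes r}$. Let $T(x)$ range over the $\nu r$ operators obtained by letting some $T_j(x)$ act on one tensor factor.

By right exactness of the tensor product, $C(x,y)^{\otimes_Rr}$ is generated by the entries of a formal operator $\Theta$ on $U$, with relations given by the entries of
$$\Theta T(hx)-T(y)\Theta.\tag{6}$$
In this presentation $\lambda^{\otimes r}=\Theta_{00}$.

Let $R_e\subset R$ be the image of the polynomials of degree at most $e$. Lift (6) to $k[h_{ij}]$ and add the relations $(\det h-1)\Theta_{ab}$. With
$$e=\big(2q(\nu r+1)(\dim U)^2\big)^{2^{q^2}},$$
Hermann's bound gives:

> **(∗)** If $\lambda^{\otimes r}=0$, then in the free $R$-module on the $\Theta_{ab}$, the element $\Theta_{00}$ is a combination of entries of (6) with coefficients in $R_e$.

Define a quiver representation $\Phi(x)$ with the three spaces
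$$k,\qquad U\otimes R_e,\qquad U\otimes R_{e+1}.$$
Regard elements of the last two spaces as functions $F:H\to U$. The arrows are:

- $k\to U\otimes R_{e+1}$, sending $1$ to the constant function $u_0$;
- the inclusion $U\otimes R_e\to U\otimes R_{e+1}$;
- for each $T$, the map $U\otimes R_e\to U\otimes R_{e+1}$ given by $F(h)\mapsto T(hx)F(h)$.

All arrows are affine in $x$. We claim that $x\sim y$ if and only if $\Phi(x)\cong\Phi(y)$.

Suppose $x\sim y$. By (2) and (4), there are $h_0\in H(k)$ and an invertible $\theta$ fixing $w_0$ with $\theta T_j(h_0x)=T_j(y)\theta$ for all $j$. By (3), $\theta T_j(hh_0x)=T_j(hy)\theta$. The substitution $h\mapsto hh_0$ preserves $R_e$ and $R_{e+1}$. Hence
$$F(h)\longmapsto\theta^{\otimes r}F(hh_0),$$
together with the identity on $k$, is an isomorphism $\Phi(x)\to\Phi(y)$.

Conversely, let $\sigma:\Phi(x)\to\Phi(y)$ be an isomorphism, scaled to be the identity on $k$. Because of the inclusion arrow, its component on $U\otimes R_e$ is the restriction of its component on $U\otimes R_{e+1}$. Put $\beta(F)=(\sigma F)(1)$, where $1$ is the identity of $H$. Then
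$$\beta(u_0\otimes1)=u_0,\qquad\beta\big(T(hx)F\big)=T(y)\beta(F)\quad(F\in U\otimes R_e).\tag{7}$$

Define a $k$-linear functional $\mathcal E$ on $\bigoplus_{a,b}R_{e+1}\Theta_{ab}$ by letting $\mathcal E(f\Theta_{ab})$ be the $a$-th coordinate of $\beta(u_b\otimes f)$. By (7), $\mathcal E(\Theta_{00})=1$, and $\mathcal E$ kills every entry of (6) multiplied by an element of $R_e$.

By (∗), $\lambda^{\otimes r}\ne0$ in $C(x,y)^{\otimes_Rr}$. The same argument with $\sigma^{-1}$ applies to $C(y,x)$. Proposition 8 gives $x\sim y$, proving the claim.

Finally, $\dim U=(4n^2+1)^{q^2}$ and $\dim R_{e+1}\le(e+2)^{q^2}$. The quiver has three vertices and $\nu r+2$ arrows. Converting $\Phi(x)$ to a matrix pair gives size at most $(2n)^{2^{O(q^2)}}$. This proves Theorem 3. ∎

## 4. Proof of Theorem 2

Now $k$ is algebraically closed of any characteristic, and $G,V,m,v,\delta$ are as in Theorem 2. For a polynomial map $P:V\to k^s$, put
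$$\langle P\rangle(x)=\operatorname{span}\{P(gx):g\in G\}\subseteq k^s.$$
This subspace depends only on the orbit of $x$. Call $P$ **separating** if the subspace determines the orbit. Related invariants are the row spaces of [BF] and the separating modules of geometric complexity theory (see [GU]).

We show that a separating map yields an affine embedding, and then construct a small separating map. Both steps use a dimension count of Heintz–Schnorr type [HS].

**Lemma 9.** *Let $\mathcal U$ be an irreducible variety, and let $B\subseteq k^a\times\mathcal U$ be constructible. There are $u_0,\dots,u_a\in\mathcal U$ such that every fibre $B_x$ that is not dense in $\mathcal U$ misses some $u_i$.*

*Proof.* The points $x$ with non-dense fibre form a constructible set. The tuples $(x,u_0,\dots,u_a)$ with such an $x$ and all $u_i\in B_x$ form a constructible set of dimension at most
$$a+(a+1)(\dim\mathcal U-1)<\dim\mathcal U^{a+1}.$$
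Its projection to $\mathcal U^{a+1}$ is not surjective. ∎

The sets to which we apply Lemma 9 are first-order definable, so they are constructible by quantifier elimination.

### 4.1. From a separating map to an affine embedding

A **realization of size $a$** of a polynomial matrix $Q(x)$ is an expression $Q(x)=\alpha L(x)^{-1}\beta$. Here $\alpha,\beta$ are constant, and $L(x)$ is a unitriangular $a\times a$ matrix with affine entries. This is the matrix form of an algebraic branching program. We use three standard facts.

- Realizations of the entries of $Q$ give, by direct sum, a realization of $Q$ whose size is the sum of their sizes.
- Each entry of a product of $l$ affine matrices of dimensions at most $D$ has a realization of size at most $(l+1)D$.
- If the entries of a $D\times D$ matrix have realizations of size $a$, its determinant has one of size $(2Da)^{O(1)}$. This follows from the polynomial-size branching program for the determinant [MV].

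**Lemma 10.** *Suppose $P:V\to k^s$ is separating and each coordinate has a realization of size at most $a_0$. Then $V$ has an affine embedding of size $O(a_0s^2v)$.*

*Proof.* For each $x$, the vectors $P(g_1x),\dots,P(g_sx)$ span $\langle P\rangle(x)$ for all $(g_i)$ in a dense open subset of $G^s$. Lemma 9 gives $c=s(v+1)$ fixed elements $g_i$ such that, for every $x$, the columns of
$$Q(x)=[P(g_1x),\dots,P(g_cx)]$$
span $\langle P\rangle(x)$. Choose a realization $Q=\alpha L^{-1}\beta$ of size $a\le a_0sc$.

Consider the quiver representation
$$k^a\xleftarrow{\ E(x)\ }k^a\oplus k^c\xrightarrow{\ \pi\ }k^s,\qquad E(x)=[L(x),-\beta],\quad\pi=[\alpha,0].$$
Add two loops at $k^s$, namely a nilpotent Jordan block and its transpose. Their common centralizer consists of scalars. The map $E(x)$ is surjective, and its kernel $K_x$ satisfies $\pi(K_x)=\langle P\rangle(x)$.

An isomorphism between the representations for $x$ and $y$ is scalar on $k^s$. So it implies $\langle P\rangle(x)=\langle P\rangle(y)$, and hence $x\sim y$.

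Conversely, suppose $x\sim y$. Then $K_x$ and $K_y$ have equal dimensions and equal images under $\pi$. Choose an isomorphism $S:K_x\to K_y$ with $\pi S=\pi$. Extend its restriction to $K_x\cap\ker\pi$ to an automorphism of $\ker\pi$. This extends $S$ to an automorphism of
$$K_x+\ker\pi=K_y+\ker\pi.$$
Extend it further by the identity on a complement. Now $\pi S=\pi$, and the surjections $E(y)S$ and $E(x)$ have the same kernel. They differ by an automorphism of $k^a$, so the representations are isomorphic.

Converting the representation to a matrix pair completes the proof. ∎

### 4.2. A small separating map

The construction adapts the perturbation in Canny's generalised characteristic polynomial [C].

Regard $G$ as a dense open subset of $\mathbb A^m$. The action extends polynomially to $\mathbb A^m\times V$, and $\mathbb A^m\cdot x\subseteq\overline{Gx}$. For $0\le p\le m$, let $\mathcal U_p$ be the affine space of data $u=(\iota,\ell,c,\ell_0)$, where

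- $\iota:\mathbb A^p\to\mathbb A^m$ is an affine map;
- $\ell=(\ell_1,\dots,\ell_p):V\to k^p$ is linear;
- $c\in k^p$ and $\ell_0\in V^*$.

Consider the equations
$$z_i^{\delta+1}=\tau\big(\ell_i(\iota(z)x)-c_i\big)\qquad(1\le i\le p).\tag{8}$$
Their leading monomials in $z$ are the pairwise coprime monomials $z_i^{\delta+1}$. So they define a free algebra over $k[V][\tau]$ of rank $D=(\delta+1)^p$. A basis consists of the monomials in $z$ with all exponents at most $\delta$.

Let $P_u(x)\in k[t,\tau]$ be the characteristic polynomial, in the variable $t$, of multiplication by $\ell_0(\iota(z)x)$ on this algebra. We regard $P_u$ as a polynomial map from $V$ to a finite-dimensional space of polynomials.

**Lemma 11.** *Suppose $y\notin\overline{Gx}$ and $p=\dim Gy$. Then the set of $u\in\mathcal U_p$ with $\langle P_u\rangle(x)=\langle P_u\rangle(y)$ is not dense.*

*Proof.* By quantifier elimination, it suffices to take $u$ generic over $k$ and show that the spans differ over $F=\overline{k(u)}$. Let $g$ be a generic point of $G$ over $F$. Put
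$$\Omega=\overline{F(g)},\qquad\Omega_0=\overline{k(\iota,\ell,c,g)}\subset\Omega.$$
The coefficients of $\ell_0$ are algebraically independent over $\Omega_0$. In particular,
$$\ell_0\text{ is injective on }V\otimes\Omega_0.\tag{9}$$

Let $L_x,L_y\in\Omega[t]$ be the leading coefficients in $\tau$ of $P_u(gx)$ and $P_u(gy)$. An $F$-linear functional vanishes on $\langle P_u\rangle(x)$ exactly when its extension to $\Omega$ vanishes at $P_u(gx)$. Thus $\langle P_u\rangle(x)$ determines the $\tau$-degree of $P_u(gx)$ and the roots of $L_x$ that lie in $F$. It suffices to find a root of $L_y$ in $F$ that is not a root of $L_x$.

Put $\varepsilon=1/\tau$, and extend the $\varepsilon$-adic valuation to $\overline{\Omega(\varepsilon)}$. Call an element *bounded* if its valuation is nonnegative. The roots of $P_u(gx)$ in $t$ are the values $\ell_0(\iota(z)gx)$ at the solutions $z$ of (8) for $gx$. By Gauss's lemma, the roots of $L_x$ are exactly the residues of the bounded ones. The same holds for $y$.

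*A root of $L_y$.* Let $Y=\overline{Gy}$, an irreducible variety of dimension $p$. The generic linear map $\ell:Y\to\mathbb A^p$ is dominant. Choose $w\in Y(\overline{k(\ell,c)})$ with $\ell(w)=c$. Its coordinates lie in $F\cap\Omega_0$.

Since $c$ has transcendence degree $p$ over $k_1=\overline{k(\iota,\ell,g)}$, the point $w$ is generic in $Y$ over $k_1$. As $Y\cap\overline{Gx}$ is a proper closed subset of $Y$ defined over $k$, we have $w\notin\overline{Gx}$.

The map $\psi:\mathbb A^p\to Y$ given by $\psi(z)=\iota(z)gy$ is defined over $k_1$ and is dominant. Indeed, the dominant map $a\mapsto agy$ from $\mathbb A^m$ to $Y$ has a fibre of dimension $m-p$ through the generic point $\iota(0)$. A generic $p$-plane through that point meets the fibre in a finite set. So the image of $\psi$ has dimension $p$.

Consequently $w=\psi(z^0)$ for some $z^0\in\Omega_0^p$, and the generic fibre $(\ell\psi)^{-1}(c)$ is finite. Consider the $p$ equations
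$$\varepsilon z_i^{\delta+1}=\ell_i\psi(z)-c_i$$
in the $p+1$ variables $(z,\varepsilon)$. A component of their zero set through $(z^0,0)$ has dimension at least one, so it is not contained in $\{\varepsilon=0\}$. A branch at this point gives a bounded solution of (8) for $gy$ with residue $z^0$. Hence $\ell_0(w)\in F$ is a root of $L_y$.

*It is not a root of $L_x$.* Let $z$ solve (8) for $gx$, and put $\xi=\iota(z)gx\in\overline{Gx}$. Equations (8) do not involve $\ell_0$. So the coordinates of $\xi$ lie in $\overline{\Omega_0(\varepsilon)}$, whose residue field is $\Omega_0$.

If $\xi$ has an unbounded coordinate, divide $\xi$ by a coordinate of least valuation. The resulting vector has a nonzero residue in $V\otimes\Omega_0$. By (9), $\ell_0(\xi)$ is unbounded.

Otherwise $\xi$ has a residue $\bar\xi\in\overline{Gx}(\Omega_0)$. Then $\bar\xi\ne w$, and (9) gives $\ell_0(\bar\xi)\ne\ell_0(w)$. Thus $\ell_0(w)$ is not a root of $L_x$. ∎

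*Proof of Theorem 2.* Distinct orbits have distinct closures. So if $x\not\sim y$, Lemma 11 applies to $(x,y)$ or to $(y,x)$.

For each $p$, apply Lemma 9 to the set of triples $(x,y,u)$ with $\langle P_u\rangle(x)=\langle P_u\rangle(y)$. It supplies $2v+1$ points of $\mathcal U_p$. Let $P$ be the concatenation of the resulting $(m+1)(2v+1)$ maps $P_u$. Since $\langle P\rangle(x)$ projects onto each $\langle P_u\rangle(x)$, the map $P$ is separating.

It remains to bound its size. The polynomials in $z$ of degree at most $l=(p+1)\delta$ form a space of dimension
$$\binom{p+l}{p}=(\delta+1)^{O(m)}.$$
Define an operator $\rho$ on this space as follows. It fixes monomials with all exponents at most $\delta$. In any other monomial, it replaces one factor $z_i^{\delta+1}$ by the right-hand side of (8). Each replacement lowers the degree, so $\rho^l$ computes normal forms.

The entries of $\rho$ are affine in $x$ for fixed $\tau$, and affine in $\tau$ for fixed $x$. Hence, for fixed $\tau$, the multiplication matrix defining $P_u$ is a product of $l+1$ affine matrices of dimensions $(\delta+1)^{O(m)}$. Also $\deg_tP_u=D$ and $\deg_\tau P_u\le lD$.

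As coordinates of $P_u$, use its values on a $(D+1)\times(lD+1)$ grid of points $(t,\tau)$. By the facts in §4.1, each coordinate has a realization of size $(\delta+1)^{O(m)}$. Altogether $P$ has $v(\delta+1)^{O(m)}$ coordinates. Lemma 10 now proves Theorem 2.

For $T(n,n)$ we have $m=3n^2$, $v=n^3$ and $\delta=3$, which gives $N(n,n)\le2^{O(n^2)}$. ∎

### 4.3. Sharpness of the general bound

For $\delta\ge3$, the general bound of Theorem 2 is optimal up to the constant in the exponent. Let the torus of dimension $m=2b+1$, with coordinates $s_1,\dots,s_b,t_1,\dots,t_{b+1}$, act on $k^{2b+2}$ by the characters
$$t_1,\qquad s_it_i^{\delta-1},\ s_it_{i+1}\ \ (1\le i\le b),\qquad t_{b+1}.$$
For $s\ne0$, the point $(s,1,\dots,1,t)$ is equivalent to $(1,\dots,1)$ exactly when $t=s^{(\delta-1)^b}$. The proof of Theorem 1(a) shows that every affine embedding has size at least $(\delta-1)^{(m-1)/4}$.
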